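\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{equation}{section}

\newcommand{\net}{\text{\textnormal{\texttt{net}}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}

\title[A short proof of the logarithmic heavy traffic scaling]
{A short proof of the $-\log(1-\varrho)$ heavy traffic scaling for a cell with mobile users}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider a two-class Processor-Sharing queue which represents one cell of a wireless network, and in which the arrival rate of mobile users is set by a fixed-point equation. Simatos and Simonian proved that the stationary number of users grows at most like $-\log(1-\varrho)$ as the load $\varrho$ tends to $1$. We give an elementary one-page proof of their theorem, with the same constants. Its only probabilistic input is that, in equilibrium, each coordinate crosses each level as often upwards as downwards.

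In a last section, which that proof does not use, we also obtain the exact heavy traffic limit that they conjectured.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The effect of user mobility on a wireless network can be studied by isolating one typical cell~\cite{OS16, OSS19}. The cell is a Processor-Sharing queue in which static users stay until they are served, while mobile users may leave earlier for another cell. The rest of the network sends mobile users back at the same mean rate. For this model, Simatos and Simonian~\cite{SS20} discovered that the stationary number of users is at most of order $-\log(1-\varrho)$ in heavy traffic, whereas it is of order $1/(1-\varrho)$ when nobody moves.

Most of their proof is spent on the static users, whose number is not a Markov process. It builds three successive couplings, decomposes trajectories along the cycles of an $M/M/\infty$ queue, and compares two stationary distributions through five lemmas, using Hajek's drift theorem~\cite{Hajek82} and hitting time estimates. To our knowledge, this is the only unconditional proof so far. Sharper asymptotics were later derived by Nasri, Simatos and Simonian~\cite{NSS21}, under the assumption that the stationary distribution has a smooth asymptotic expansion.

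\subsection{High-level description of the proof}

We work only with the stationary distribution and introduce no auxiliary process. Balancing the flows across a level gives one identity for each class of users. For mobile users, this identity bounds both their arrival rate and the tail of their number. For static users, it shows that above the claimed threshold the tail contracts by a fixed factor at each level, up to the probability that mobile users are unusually numerous. The contraction prevents these errors from adding up. So we never need to know how long the excursions of the mobile population last, or how the static population recovers from them.

Several ingredients are borrowed. The reduction to two lemmas, the identity~\eqref{eq:empty} and the bound on the service rate used in Section~\ref{sec:proof-rate} come from~\cite{SS20}; the conservation law~\eqref{eq:conservation} is in~\cite{OS16}. The simplification lies in Section~\ref{sec:proof-linear}, which replaces Section~3 of~\cite{SS20}. Its recursion is an elementary instance of the geometric tail bounds of Bertsimas, Gamarnik and Tsitsiklis~\cite{BGT01}, in the form with an exceptional set that has been used for load balancing~\cite{LGY22, WW20}. All of this is proved below from the balance equations.

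\subsection{Organization of the paper}

Section~\ref{sec:model} presents the model and reduces the main result, Theorem~\ref{thm:main}, to two lemmas. These are proved in Sections~\ref{sec:proof-linear} and~\ref{sec:proof-rate}. Section~\ref{sec:extension} is a complement in which the exact limit is identified.

\section{Model description and main result} \label{sec:model}

\subsection{Free model}

Let $\lambda_1, \lambda_2, \mu, \theta > 0$ and $\lambda_\net \geq 0$. The free model is the Markov process on $\N^2 = \{0, 1, \ldots\}^2$ with transitions
\[
\x \longrightarrow \begin{cases}
\x+\mathbf{e}_1 & \text{ at rate } \lambda_1,\\
\x+\mathbf{e}_2 & \text{ at rate } \lambda_2 + \lambda_\net,\\
\x-\mathbf{e}_1 & \text{ at rate } \mu x_1/(x_1 + x_2),\\
\x-\mathbf{e}_2 & \text{ at rate } \mu x_2/(x_1 + x_2) + \theta x_2,
\end{cases}
\]
where $\mathbf{e}_1, \mathbf{e}_2$ are the unit vectors and $0/0 = 0$. The first coordinate counts static users and the second one mobile users. Put
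\[
\varrho_i = \frac{\lambda_i}{\mu}, \qquad \varrho = \varrho_1 + \varrho_2, \qquad A = \frac{\lambda_2 + \lambda_\net}{\theta}.
\]
A stationary distribution exists if and only if $\varrho_1 < 1$ \cite[Proposition~III.1]{OS16}. We write $\X = (X_1, X_2)$ for a random vector with this distribution, and $R_i = X_i/(X_1+X_2)$ for the share of the server given to class $i$. The following level crossing identities are our only tool.

\begin{lemma} \label{lemma:cut}
For every $n \in \N$,
\begin{align}
\varrho_1 \, \P(X_1 = n) & = \E(R_1 ; X_1 = n+1), \label{eq:cut1}\\
A \, \P(X_2 = n) & = \E\Big(X_2 + \frac{\mu}{\theta} R_2 ; X_2 = n+1\Big). \label{eq:cut2}
\end{align}
\end{lemma}

\begin{proof}
Let $q(\x)$ be the total jump rate out of $\x$, and let $S \subset \N^2$ be such that $\E(q(\X); \X \in S) < \infty$. Adding the balance equations of the states in $S$ and cancelling the transitions within $S$ shows that the flows out of and into $S$ are equal. The set $S = \{x_2 \leq n\}$, on which $q$ is bounded, gives~\eqref{eq:cut2}. Summing over $n$ yields $\E(X_2) \leq A$, so that $\E(q(\X)) < \infty$ and every $S$ is allowed. The set $S = \{x_1 \leq n\}$ gives~\eqref{eq:cut1}.
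\end{proof}

\subsection{Constrained model}

\subsubsection{The fixed-point equation}

The constrained model is the free model in which $\lambda_\net$ satisfies
\begin{equation} \label{eq:FP}
\lambda_\net = \theta \, \E(X_2). \tag{FP}
\end{equation}
When $\varrho < 1$, this equation has exactly one solution~\cite{OSS19}. This fact and the stability condition above serve only to define the model: our arguments apply to any stationary distribution satisfying~\eqref{eq:FP}.

Summing~\eqref{eq:cut1} and~\eqref{eq:cut2} over $n$ gives
\begin{equation} \label{eq:conservation}
\varrho_1 = \E(R_1), \qquad \lambda_2 + \lambda_\net = \theta \, \E(X_2) + \mu \, \E(R_2).
\end{equation}
Thus~\eqref{eq:FP} says that $\E(R_2) = \varrho_2$. As $R_1 + R_2$ is the indicator of $\{\X \neq \mathbf{0}\}$, the constrained model satisfies
\begin{equation} \label{eq:empty}
\P(\X = \mathbf{0}) = 1 - \varrho = e^{-L}, \qquad \text{where } L = -\log(1-\varrho).
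\end{equation}

\subsubsection{Heavy traffic regime}

As in~\cite{SS20}, the notation $\varrho \uparrow 1$ refers to any sequence of constrained models with $\varrho < 1$ along which $\lambda_1, \lambda_2, \mu, \theta$ converge in $(0,\infty)$ and $\varrho \to 1$. All limits below are taken along such a sequence, whose index is omitted. Then $L \to \infty$, and $\varrho_1$ has a limit $\varrho_1^* \in (0,1)$. Let
\[
\pmb{\xi}^* = (\xi_1^*, \xi_2^*) = \left( \frac{\varrho_1^*}{1-\varrho_1^*}, 1 \right).
\]

\subsubsection{Main result}

The following statement is Theorem~2.4 of~\cite{SS20}.

\begin{theorem} \label{thm:main}
As $\varrho \uparrow 1$, the vectors $\X / (-\log(1-\varrho))$ form a tight sequence, and every accumulation point $\mathbf{Y}$ satisfies $Y_1 \leq \xi_1^*$ and $Y_2 \leq \xi_2^*$ almost surely.
\end{theorem}

It rests on two lemmas. The first bounds $\X$ on any scale at least as large as $A$, and the second says that $L$ is such a scale.

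\begin{lemma} \label{lemma:linear}
Let $s$ be a sequence of positive numbers such that $s \to \infty$ and $\limsup A/s \leq 1$. Then $\P(X_i > u s) \to 0$ for $i \in \{1,2\}$ and every $u > \xi_i^*$.
\end{lemma}

\begin{lemma} \label{lemma:rate}
We have $\limsup A/L \leq 1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:rate}, we may take $s = L$ in Lemma~\ref{lemma:linear}. Hence $\P(X_i/L > u) \to 0$ for every $u > \xi_i^*$. This gives tightness, and also $\P(Y_i > u) = 0$ by the portmanteau theorem.
\end{proof}

\section{Proof of Lemma~\ref{lemma:linear}} \label{sec:proof-linear}

\subsection{Control of $X_2$}

Let $u > 1$, and fix $y \in (1,u)$ and $\gamma \in (1/y, 1)$. Eventually $A \leq \gamma y s$. For any integer $m \geq ys$, summing~\eqref{eq:cut2} over $n \geq m$ then gives
\[
\P(X_2 \geq m+1) \leq \frac{A}{m+1} \, \P(X_2 \geq m) \leq \gamma \, \P(X_2 \geq m).
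\]
Iterating from $m = \lceil ys \rceil$, we get
\begin{equation} \label{eq:X2}
\P(X_2 > us) \leq \gamma^{\lceil us \rceil - \lceil ys \rceil} \longrightarrow 0.
\end{equation}

\subsection{Control of $X_1$}

Let now $u > \xi_1^*$ and fix $x \in (\xi_1^*, u)$. Since $x/(x+1) > \varrho_1^*$, we can choose $y > 1$ and $\gamma \in (0,1)$ such that eventually $\varrho_1 \leq \gamma x/(x+y)$. Let $m \geq xs$ be an integer. On the event $\{X_1 \geq m+1, X_2 \leq ys\}$ we have $R_1 \geq x/(x+y)$. Summing~\eqref{eq:cut1} over $n \geq m$ therefore gives
\[
\varrho_1 \, \P(X_1 \geq m) = \E(R_1 ; X_1 \geq m+1) \geq \frac{x}{x+y} \, \P(X_1 \geq m+1, X_2 \leq ys),
\]
and so
\[
\P(X_1 \geq m+1) \leq \gamma \, \P(X_1 \geq m) + \P(X_2 > ys).
\]
Iterating from $m = \lceil xs \rceil$, we get
\[
\P(X_1 > us) \leq \gamma^{\lceil us \rceil - \lceil xs \rceil} + \frac{\P(X_2 > ys)}{1-\gamma}.
\]
Since $y > 1$, this tends to $0$ by~\eqref{eq:X2}. \qed

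\section{Proof of Lemma~\ref{lemma:rate}} \label{sec:proof-rate}

Let $k$ be an integer which bounds $\mu/\theta$ along the sequence, and let $p_n = \P(X_2 = n)$. We have $p_0 \geq e^{-L}$ by~\eqref{eq:empty}, and $A p_n \leq (n+1+k) p_{n+1}$ by~\eqref{eq:cut2}. Hence, for every $m \in \N$,
\[
1 \geq p_m \geq \frac{e^{-L} A^m}{(m+k)!}.
\]
For $m = \lceil L \rceil$, Stirling's formula yields $A \leq e \, ((m+k)!)^{1/m} \sim m \sim L$. \qed

\medskip

The proof of Theorem~\ref{thm:main} is now complete.

\section{Extension of Theorem~\ref{thm:main}} \label{sec:extension}

With some more work, the balance equations also give the exact limit. The next statement is Conjecture~5.3 of~\cite{SS20}. It was derived in~\cite{NSS21} under the expansion assumption recalled in the introduction, and we know of no earlier unconditional proof.

\begin{theorem} \label{thm:limit}
As $\varrho \uparrow 1$, we have
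\[
\frac{\X}{-\log(1-\varrho)} \longrightarrow \frac{\pmb{\xi}^*}{1 - \log(1-\varrho_1^*)} \qquad \text{in probability.}
\]
\end{theorem}

As pointed out in~\cite{SS20}, the missing ingredient is the decay rate of the probability that the cell is empty.

\begin{lemma} \label{lemma:decay}
If $A \to \infty$, then $-A^{-1} \log \P(\X = \mathbf{0}) \to 1 - \log(1-\varrho_1^*)$.
\end{lemma}

Both proofs use one more level crossing bound. Let $N = X_1 + X_2$ and $c = (\lambda_1 + \theta A)/\mu$. Balancing the flows out of and into $\{x_1 + x_2 \leq n\}$ gives $\P(N = n+1) \leq c \, \P(N = n)$, and therefore
\begin{equation} \label{eq:total}
\P(N \leq n) \leq (1+c)^n \, \P(\X = \mathbf{0}), \qquad n \in \N.
\end{equation}

\subsection{Proof of Lemma~\ref{lemma:decay}}

The heuristic of~\cite{OS16, SS20, NSS21} is that $X_2$ is almost Poisson, and that static users see the mobile ones as permanent customers. We check that this picture survives an exponential change of measure.

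For $z \in (0,1]$ and $w \in (0,2]$, let $F(z,w) = \E(z^{X_1} w^{X_2})$, and let $\E_{z,w}$ be the expectation under the probability with density $z^{X_1} w^{X_2}/F(z,w)$. By~\eqref{eq:cut2} we have $\P(X_2 = n) \leq A^n/n!$, so all exponential moments of $X_2$ are finite. The means $M_i(z,w) = \E_{z,w}(X_i)$ satisfy
\[
M_1 = z \, \partial_z \log F \quad (\text{for } z < 1), \qquad M_2 = w \, \partial_w \log F.
\]
Moreover, $M_2$ is non-decreasing in $w$, because $w \, \partial_w M_2$ is a variance.

Put $\eta = A^{-1/3}$, with $A$ large enough that $2\eta < 1$. The $O(\cdot)$ terms below are uniform in $z \in [\eta, 1]$, in $w \in (0,2]$ and along the sequence.

\medskip
\noindent \textit{First step: mobile users.} Multiplying the balance equation of state $\x$ by $z^{x_1} w^{x_2}$ and summing over $\x$, we obtain
\[
\frac{1-w}{w} \Big( \theta (M_2 - Aw) + \mu \, \E_{z,w}(R_2) \Big) = \mu \, \frac{1-z}{z} \Big( \varrho_1 z - \E_{z,w}(R_1) \Big).
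\]
For $w \neq 1$, it follows that
\[
\lvert M_2(z,w) - Aw \rvert \leq \frac{\mu}{\theta} \left( 1 + \frac{w}{z \lvert 1-w \rvert} \right).
\]
Hence $M_2(z,w) = Aw + O(A^{2/3})$ when $\lvert 1-w \rvert \geq \eta$. The same estimate holds when $\lvert 1-w \rvert < \eta$, because $M_2(z,w)$ then lies between $M_2(z,1-\eta)$ and $M_2(z,1+\eta)$, and $A\eta = A^{2/3}$. Integrating in $w$ gives
\begin{equation} \label{eq:Fw}
\log \frac{F(z,w)}{F(z,1)} = A(w-1) + O\big(A^{2/3} \lvert \log w \rvert\big).
\end{equation}
For $w = e^{\pm t}$ with $t = A^{-2/3}$, this shows that $\E_{z,1}(e^{\pm t (X_2 - A)}) = O(1)$. Since $\lvert v \rvert \leq e^v + e^{-v}$, we deduce that
\begin{equation} \label{eq:concentration}
\E_{z,1} \big( \lvert X_2 - A \rvert \big) = O(A^{2/3}).
\end{equation}

\medskip
\noindent \textit{Second step: static users.} Let $z \in [\eta, 1)$. Multiplying~\eqref{eq:cut1} by $(n+1+A) z^{n+1}$ and summing over $n$, we obtain
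\[
\varrho_1 z \big( M_1(z,1) + 1 + A \big) = \E_{z,1} \big( (X_1 + A) R_1 \big).
\]
Since $(X_1 + X_2) R_1 = X_1$, the right-hand side is $M_1(z,1) + O(A^{2/3})$ by~\eqref{eq:concentration}. As $1 - \varrho_1 z$ is bounded away from $0$, this means that
\[
M_1(z,1) = \frac{A \varrho_1 z}{1-\varrho_1 z} + O(A^{2/3}).
\]
Integrating in $z$ and using $F(1,1) = 1$, we get
\[
\log F(z,1) = A \log \frac{1-\varrho_1}{1-\varrho_1 z} + O(A^{2/3} \log A).
\]
Together with~\eqref{eq:Fw} for $w = z$, this yields
\begin{equation} \label{eq:FN}
\log \E(z^N) = -A \big( 1 - \log(1-\varrho_1) \big) + O(A^{2/3} \log A), \qquad z \in \{\eta, 2\eta\}.
\end{equation}

\medskip
\noindent \textit{Third step: the empty state.} Let $n = \lceil A^{3/4} \rceil$. Separating the events $\{N \leq n\}$ and $\{N > n\}$ and using~\eqref{eq:total}, we have
\[
\P(\X = \mathbf{0}) \leq \E(\eta^N) \leq (1+c)^n \, \P(\X = \mathbf{0}) + 2^{-n} \, \E\big((2\eta)^N\big).
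\]
By~\eqref{eq:FN}, the last term is eventually at most $\E(\eta^N)/2$. Since $n \log(1+c) = o(A)$, it follows that $\log \P(\X = \mathbf{0}) = \log \E(\eta^N) + o(A)$, and~\eqref{eq:FN} gives the result. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}

We first check that $A \to \infty$. Otherwise $A$ and $c$ stay bounded along a subsequence. Along it, Lemma~\ref{lemma:linear} with $s = \sqrt{L}$ gives $\P(N \leq n) \to 1$ for $n = \lceil (\xi_1^* + 3) \sqrt{L} \rceil$. But~\eqref{eq:total} and~\eqref{eq:empty} give $\P(N \leq n) \leq (1+c)^n e^{-L} \to 0$, a contradiction.

Lemma~\ref{lemma:decay} and~\eqref{eq:empty} now show that $L/A \to 1 - \log(1-\varrho_1^*)$, so it remains to prove that $\X/A \to \pmb{\xi}^*$ in probability. By Lemma~\ref{lemma:linear} with $s = A$, the sequence $\X/A$ is tight and every accumulation point $\mathbf{Y}$ satisfies $Y_1 \leq \xi_1^*$. By~\eqref{eq:concentration} with $z = 1$, it also satisfies $Y_2 = 1$. The map $\mathbf{y} \mapsto y_1/(y_1+y_2)$ is bounded on the quadrant and continuous away from the origin, so the identity $\E(R_1) = \varrho_1$ passes to the limit:
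\[
\E \left( \frac{Y_1}{Y_1+1} \right) = \varrho_1^* = \frac{\xi_1^*}{\xi_1^*+1}.
\]
Since $Y_1 \leq \xi_1^*$ and $y \mapsto y/(y+1)$ is strictly increasing, $Y_1 = \xi_1^*$ almost surely. \qed

\end{document}
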